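\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\pagestyle{plain}

\title{A Simpler Construction of\\ Clustering Induced Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A {\em clustering induced Voronoi diagram (CIVD)} of a set $P$ of $n$ points in
$\mathbb{R}^d$ labels each location with the subset of $P$ that has the largest joint
influence on it. Chen, Huang, Liu, and Xu proved that, for fixed $d$ and any influence
function obeying three general conditions, the space can be cut in $O(n\log n)$ time into
$O(n\log n)$ cells, on each of which one subset is within a factor $1-\epsilon$ of the
best. We give a short, self-contained proof of this theorem. The points are arranged in a
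tree by sorting the gaps between their coordinates. The space is then divided by a
recursion in which each node of the tree takes part at $O(\log n)$ scales and in $O(1)$
boxes per scale. No well-separated pair decomposition or spanner is used, and the only
packing argument is a comparison of volumes. The same recursion also finds the subsets for
the two original applications, vector CIVD and density-based CIVD. Both are built in
$O(n\log n)$ time, improving the bounds $O(n\log^{\max\{3,d+1\}}n)$ and $O(n\log^2 n)$,
respectively.
\end{abstract}

\section{Introduction}

A Voronoi diagram divides space among competing sites, each of which acts alone. In many
settings, however, objects act in groups: forces add up, and a dense group of points
attracts more than an isolated point does. To model this, Chen, Huang, Liu, and Xu
\cite{CHLX} introduced the {\em clustering induced Voronoi diagram} (CIVD). Every subset
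$C$ of a set $P$ of $n$ points in $\mathbb{R}^d$ is a site, an {\em influence function}
$F(C,q)$ gives its strength at a point $q$, and $q$ goes to the strongest site.

Although there are $2^n$ sites, the main theorem of \cite{CHLX} shows that a small
approximate diagram exists whenever $F$ has three properties, called similarity
invariance, locality, and local domination. Their {\em approximate influence (AI)
decomposition} consists of $O(n\log n)$ cells, is computed in $O(n\log n)$ time, and has
one $(1-\epsilon)$-approximately strongest site for each cell
\cite[Theorems 1 and 2]{CHLX}. With additional algorithms for finding these sites, they
build approximate diagrams for a force-like influence ({\em vector CIVD}) in
$O(n\log^{\max\{3,d+1\}}n)$ time, and for a density ({\em density-based CIVD}) in
$O(n\log^2n)$ time \cite[Theorems 4 and 6]{CHLX}.

In this paper, we give a simpler proof of the decomposition theorem, with the same
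hypotheses, cell shapes, and deterministic bounds (Theorems \ref{the-aid} and
\ref{the-time}). We keep the outline of the original construction: a box carries a list of
nearby clusters, and is either halved or shrunk around one of them. The simplification has
three parts.
\begin{enumerate}
\item In \cite{CHLX}, a cluster is opened according to how its bounding box overlaps the
current box, and a box is shrunk according to distances recorded earlier in the recursion.
Bounding the number of boxes that meet a cluster then takes a packing lemma for boxes of
different sizes and a long case analysis, and termination is proved separately. We make
each of the two decisions by comparing the diameter of the box with a fixed number attached
to the cluster. The two comparisons themselves confine the cluster to $O(\log n)$ scales.
\item In \cite{CHLX}, the clusters come from a well-separated pair decomposition
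\cite{CK95}, by way of a spanner and a sequence of merges. We obtain them by sorting.
\item The sites for both applications are found during the recursion, at constant cost per
list entry. This gives $O(n\log n)$ time for both (Theorems \ref{the-vec} and
\ref{the-den}). In particular, the aggregation-tree, effective covers, path searches, and
hyperplane enumeration used in \cite{CHLX} for vector CIVD are not needed.
\end{enumerate}

Several earlier ideas are related to ours. The model, the three properties, and the
perturbation argument of Section \ref{sec-inf} are from \cite{CHLX}. That decomposition was
later applied to prescribed families of clusters \cite{HCX21}, and we know of no other
proof of it. Cells that are cubes or differences of cubes are standard for approximate
Voronoi diagrams \cite{AM02,Har01}. Their extension to minimization diagrams \cite{HK13}
has size nearly linear in the number of competing functions, which here is $2^n$. Cluster
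hierarchies that are accurate only up to a factor polynomial in $n$, including ones
obtained by cutting at wide gaps, are a known way to remove the dependence on the spread of
the input \cite{Har01,HM06}. Our way of sorting imitates the comparison of points in
quad-tree order without writing out their codes \cite{Cha02}. For vector CIVD, we hand the
contribution of distant points down the recursion, as the fast multipole method does
\cite{CK95,GR87}, and we try a fixed net of directions, a known approach to the longest
vector sum problem (see, {\em e.g.,} \cite{BGGP07}). All the facts that we need are proved
below.

Section \ref{sec-ov} states the goal and the plan, and Section \ref{sec-inf} recalls the
conditions on the influence function. Section \ref{sec-AI} proves the decomposition
theorem. Sections \ref{sec-vec} and \ref{sec-den} treat the two applications.

\section{Overview of Approximate CIVD}
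\label{sec-ov}

Let $P$ be a set of $n\ge2$ points in $\mathbb{R}^d$, and let
$F_{max}(q)=\max_{C\subseteq P}F(C,q)$. A subset attaining this maximum is a {\em maximum
influence site} of $q$. As in \cite{CHLX}, the points of $P$ are singularities of $F$, and
statements about influence concern only query points $q\notin P$.

\begin{definition}
A {\em $(1-\epsilon)$-approximate CIVD} is a partition of $\mathbb{R}^d$ into cells,
together with a site $C\subseteq P$ for each cell $c$, such that
$F(C,q)\ge(1-\epsilon)F_{max}(q)$ for all $q\in c$.
\end{definition}

A {\em box} is a half-open axis-parallel cube. The AI decomposition has cells of two types.
\begin{enumerate}
\item A {\em type-1 cell} is a box or the difference of two boxes, apart from one cell that
is the complement of a box. Seen from such a cell, one cluster looks like a single point
and all other points are negligible, so its site can be written down directly.
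\item A {\em type-2 cell} is a box that is small compared with its distance to $P$. A
maximum influence site of any one of its points serves the whole cell. Finding such a site
is the {\em assignment problem}, whose solution depends on $F$.
\end{enumerate}

Our plan is as follows. We arrange $P$ in a binary tree of clusters, each with a {\em
width} that estimates its diameter up to a factor $dn$. Consider a cluster whose parent has
width $w$. At scales polynomially larger than $w$, the parent can stand in for it. At
scales polynomially smaller than $w$, it is isolated and dominates its surroundings, so we
can output a type-1 cell and jump to the scale of its own width. Hence it has to be handled
only at the $O(\log n)$ scales in between.

We use the real RAM, without a floor function. Constants in the $O$-notation depend on $d$,
on $\epsilon$, and on the parameters of $F$ introduced next.

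\section{Influence Function}
\label{sec-inf}

Write $C-q$ for the family of vectors $(p-q)_{p\in C}$. An influence function has the form
$F(C,q)=f(C-q)$, where $f\ge0$ is defined on finite multisets of nonzero vectors. Put
$f^*(X)=\max_{Y\subseteq X}f(Y)$, so that $F_{max}(q)=f^*(P-q)$. Call $X$ {\em maximal} if
$f(X)=f^*(X)$. Any $Y\subseteq X$ attaining $f^*(X)$ is maximal.

\begin{property}[Similarity Invariance]
\label{pro-sim}
For each rotation or scaling $\phi$ about the origin, there is a number $c_\phi$ with
$f(\phi X)=c_\phi f(X)$ for all $X$. (On the line, $x\mapsto-x$ counts as a scaling.)
\end{property}

Consequently, the best number of vectors to take from $k$ copies of a vector $x\ne0$ can be
chosen independently of $x$. We denote it by $\rho(k)$.

A family $X'=(x_i')$ is a {\em $\beta$-perturbation} of $X=(x_i)$ if
$\norm{x_i'-x_i}\le\beta\norm{x_i}$ for all $i$. Two families are {\em $\beta$-close} if
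each is a $\beta$-perturbation of the other. For $Y\subseteq X$, we write $Y'$ for the
corresponding subfamily of $X'$.

\begin{property}[Locality]
\label{pro-loc}
There are $\gamma\in(0,1)$ and a continuous nondecreasing function $\delta$, with
$\delta(0)=0$ and $\delta(\gamma)<1$, for which every maximal family is stable. Here $X$ is
{\em stable} if $\abs{f(X')-f(X)}\le\delta(\beta)f(X)$ for every $\beta\le\gamma$ and every
$\beta$-perturbation $X'$ of $X$.
\end{property}

\begin{lemma}
\label{lem-app}
Assume Property \ref{pro-loc}, and let $X$ and $X'$ be $\beta$-close with $\beta\le\gamma$.
If $Y\subseteq X$ is stable and $f(Y)\ge\lambda f^*(X)$ with $\lambda\ge0$, then
$f(Y')\ge\lambda(1-\delta(\beta))^2f^*(X')$.
\end{lemma}

\begin{proof}
Let $Z'\subseteq X'$ attain $f^*(X')$. It is maximal and hence stable, so
$f^*(X)\ge f(Z)\ge(1-\delta(\beta))f^*(X')$. Combine this with
$f(Y')\ge(1-\delta(\beta))f(Y)$.
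\qed
\end{proof}

\begin{property}[Local Domination]
\label{pro-dom}
There is a polynomial $\mathcal{P}$ such that the following holds for all sufficiently
small $\beta>0$. If $p\in P'\subseteq P$ and
$\mathcal{P}(n)\norm{p-q}<\beta\norm{p'-q}$ for all $p'\in P\setminus P'$, then
$f^*(P'-q)>(1-\beta)F_{max}(q)$.
\end{property}

Increasing $\mathcal{P}$ preserves this property, so we assume $\mathcal{P}(n)\ge1$.

\section{Approximate Influence Decomposition}
\label{sec-AI}

Let $F$ have the three properties. Fix a positive tolerance $\beta\le\min\{\gamma,1/2\}$
that is small enough for Property \ref{pro-dom} and satisfies
$(1-\beta)(1-\delta(\beta))^2\ge1-\epsilon$. (The tolerance used in \cite{CHLX} satisfies
this inequality.) Set
\[
K=\lceil2/\beta\rceil+1,\qquad M=(K+1)\bigl(1+\mathcal{P}(n)/\beta\bigr).
\]

\subsection{Distance-tree}

For a node $v$ of a tree whose leaves are the points of $P$, the {\em cluster} $P_v$ is the
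set of leaves below $v$.

\begin{lemma}
\label{lem-tree}
In $O(n\log n)$ time, one can build a binary tree $T$ with leaf set $P$, and widths $w(v)$
that are zero at leaves and positive elsewhere, such that
\begin{enumerate}
\item[(i)] $\diam P_v\le dn\,w(v)$ for every node $v$, and
\item[(ii)] $w(v)\le w(u)\le\dist(P_v,P\setminus P_v)$ whenever $u$ is the parent of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em gap} is the open slab between two consecutive distinct values taken by one
coordinate on $P$. List all gaps, of which there are fewer than $dn$, by nonincreasing
width. Starting from $P$, split each cluster $P_v$ of two or more points by the first gap
in the list that separates two of its points, and let $w(v)$ be the width of that gap.

The $\ell_1$ distance between two points of $P_v$ is the total width of the gaps separating
them, and none of these is wider than $w(v)$. This proves (i). A gap that separates two
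points of a cluster also separates two points of its parent, so widths do not increase down
the tree. A point outside $P_v$ is separated from $P_v$ by the gap of a proper ancestor of
$v$, which has width at least $w(u)$. This proves (ii).

To compute $T$, give each point a binary code whose $i$-th bit tells on which side of the
$i$-th gap it lies. The codes are not written out. On each axis, the gaps separating two
given points are consecutive, so the first bit in which their codes differ is the least of
at most $d$ range minima of list positions. A range minimum takes $O(1)$ time once the
minima of all ranges of power-of-two length are tabulated, since any range is the union of
two of these; the tables take $O(n\log n)$ time \cite{BF00}. Thus two codes can be compared
in $O(1)$ time, and we sort $P$ lexicographically by code. Every cluster is now an interval
of the sorted array. Its gap is the first bit in which the two ends of the interval differ,
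and a binary search finds where it splits. So each of the $n-1$ internal nodes costs
$O(\log n)$ time.
\qed
\end{proof}

For each node $v$, choose a point $l(v)\in P_v$. Let $E(v)$ be the box with center $l(v)$
and edge length $2Kdn\,w(v)$, and let $e(v)=2Kd^{3/2}n\,w(v)$ be its diameter. The box
$E(v)$ is empty if $v$ is a leaf, and contains $P_v$ otherwise.

\subsection{Box-tree}

The decomposition is produced by the two procedures below, starting with
Shrink$(\mathbb{R}^d,v_{root})$, where $v_{root}$ is the root of $T$. The calls to
Decompose form the {\em box-tree}. In any such call, $s$ denotes the diameter of the box
$B$ and $z$ its center.

\begin{algorithm}[ht]
\caption{Decompose$(B,L)$}
\textbf{Input:} A box $B$ and a nonempty list $L$ of non-root nodes of $T$.
\begin{enumerate}
\item While some $v\in L$ has $e(v)>s/2$, replace $v$ in $L$ by its two children.
\item {\em Drop} from $L$ every $v$ with $\norm{l(v)-z}>Ks$.
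\item If $L$ is empty, output $B$ as a {\bf type-2} cell and return.
\item If some $v\in L$ has a parent $u$ with $w(u)>Ms$, call Shrink$(B,v)$ and return.
\item Cut $B$ into $2^d$ boxes of diameter $s/2$, and call Decompose on each of them with
its own copy of $L$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Shrink$(B,v)$}
\textbf{Input:} A node $v$, and either $B=\mathbb{R}^d$ or a box $B$ of diameter at least
$2e(v)$.
\begin{enumerate}
\item If $E(v)\cap B$ is empty, output $B$ as a {\bf type-1} cell of $v$ and return.
\item Move a copy of $E(v)$ along each axis by the least amount that brings it inside $B$,
and let $B'$ be the resulting box.
\item Output $B\setminus B'$ as a {\bf type-1} cell of $v$, and call Decompose on $B'$ with
the list of the two children of $v$.
\end{enumerate}
\end{algorithm}

In Shrink we have $E(v)\cap B\subseteq B'\subseteq B$, so every type-1 cell of $v$ is
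disjoint from $E(v)$. Each procedure partitions its region into output cells and boxes
handed to further calls. Hence the cells partition $\mathbb{R}^d$ provided that the
recursion ends, which is shown in Theorem \ref{the-time}.

\subsection{Algorithm Analysis}

If $e(v)\le s$, then $\diam P_v\le s/2$, and therefore
\begin{equation}
\label{eq-move}
\norm{(p-q)-(l(v)-z)}\le s\qquad\text{for all $p\in P_v$ and $q\in B$.}
\end{equation}
The clusters of the nodes in a list $L$ are always disjoint. We say that $L$ {\em holds}
the points of these clusters. The analysis rests on one invariant.

\begin{lemma}
\label{lem-inv}
At every moment of a call Decompose$(B,L)$, and for every $q\in B$:
\begin{enumerate}
\item[(a)] each $v\in L$, with parent $u$, satisfies $e(v)\le s$ and
$w(u)/(2M)\le s<2e(u)$;
\item[(b)] each point held by $L$ is within distance $2(K+1)s$ of $q$;
\item[(c)] each other point of $P$ is at distance more than $(K-1)s$ from $q$.
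\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the recursion, and check the two ways in which a call can start and
the two steps that change $L$.

{\em A call made by Shrink$(B_0,u)$.} Here $s=e(u)\ge w(u)>0$ and $L$ consists of the
children of $u$, so (a) holds. The boxes $B$ and $E(u)\supseteq P_u$ meet and have diameter
$s$, so
\begin{equation}
\label{eq-shrink}
\norm{p-q}\le2s\qquad\text{for all $p\in P_u$ and $q\in B$.}
\end{equation}
This gives (b). If $u$ is the root, (c) is vacuous. Otherwise the test in Step 4 and Lemma
\ref{lem-tree}(ii) give $\dist(P_u,P\setminus P_u)>M\diam B_0\ge Ms$, and (c) follows from
(\ref{eq-shrink}) since $M-2\ge K-1$.

{\em A call made in Step 5.} The caller's box has diameter $2s$. Its Step 1 ensures
$e(v)\le s$, and the failure of its test in Step 4 ensures $w(u)\le2Ms$. Its Step 2 and
(\ref{eq-move}) give (b). The bound $s<2e(u)$ and (c) are inherited.

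{\em Step 1.} A node $u$ that is replaced has $s/2<e(u)\le s$, which gives (a) for its
children. The set of points held does not change.

{\em Step 2.} By (\ref{eq-move}), the points of a dropped node satisfy (c).
\qed
\end{proof}

\begin{lemma}
\label{lem-dom}
If Step 4 selects $v$, then $\mathcal{P}(n)\norm{l(v)-q}<\beta\norm{p'-q}$ for all $q\in B$
and $p'\in P\setminus P_v$. Moreover, $v$ is then the only node in $L$.
\end{lemma}

\begin{proof}
Since $v$ was not dropped, $\norm{l(v)-q}\le(K+1)s$. By Lemma \ref{lem-tree}(ii),
$\norm{p'-l(v)}>Ms$. Hence $\norm{p'-q}>(M-K-1)s=(K+1)s\,\mathcal{P}(n)/\beta$, which
proves the inequality. This distance exceeds $2(K+1)s$, so $L$ does not hold $p'$ by Lemma
\ref{lem-inv}(b).
\qed
\end{proof}

\begin{theorem}
\label{the-aid}
The cells produced by the algorithm have the following properties.
\begin{enumerate}
\item Let $c$ be a type-1 cell of $v$, bounded or not, and let $C$ consist of any
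$\rho(\abs{P_v})$ points of $P_v$. Then $F(C,q)\ge(1-\epsilon)F_{max}(q)$ for all $q\in c$.
\item Let $c$ be a type-2 cell. Then $\diam c\le(\beta/2)\dist(c,P)$. Let $q'\in c$, and
let $C$ be a maximum influence site of $q'$ or, more generally, any subset of $P$ such that
$C-q'$ is stable and $F(C,q')\ge(1-\beta)F_{max}(q')$. Then
$F(C,q)\ge(1-\epsilon)F_{max}(q)$ for all $q\in c$.
\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, let $X$ consist of $\abs{P_v}$ copies of $l(v)-q$, let $X'=P_v-q$, and put
$D=dn\,w(v)$. Corresponding vectors of $X$ and $X'$ differ by at most $D$. Since
$q\notin E(v)$, we have $\norm{l(v)-q}\ge KD$, so all these vectors have length at least
$(K-1)D$. Thus $X$ and $X'$ are $\beta$-close. Any $\rho(\abs{P_v})$ members of $X$ attain
$f^*(X)$ and so form a stable family. By Lemma \ref{lem-app},
\[
F(C,q)\ge(1-\delta(\beta))^2f^*(P_v-q)\ge(1-\delta(\beta))^2(1-\beta)F_{max}(q).
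\]
The second inequality is trivial if $v$ is the root, and otherwise follows from Lemma
\ref{lem-dom} and Property \ref{pro-dom}.

For part 2, the list is empty when $c$ is output, so Lemma \ref{lem-inv}(c) gives
$\dist(c,P)\ge(K-1)\diam c\ge(2/\beta)\diam c$. Hence $P-q'$ and $P-q$ are $\beta$-close,
and Lemma \ref{lem-app} applies with $\lambda=1-\beta$.
\qed
\end{proof}

\begin{theorem}
\label{the-time}
The algorithm partitions $\mathbb{R}^d$ into $O(n\log n)$ type-1 and type-2 cells in
$O(n\log n)$ time.
\end{theorem}

\begin{proof}
Say that a call to Decompose {\em meets} $v$ if $v$ is in its list at some moment. Each
call meets at least one node, outputs at most one cell (counting its call to Shrink), and
spends time proportional to the number of nodes it meets. Since $T$ has fewer than $2n$
nodes, it suffices to show that each node is met by $O(\log n)$ calls. This also shows that
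the recursion ends.

Fix $v$, with parent $u$. By Lemma \ref{lem-inv}(a), a call that meets $v$ has
$w(u)/(2M)\le s<2e(u)$. The ratio of these two bounds is $8MKd^{3/2}n$, which is polynomial
in $n$. So the possible values of $s$ are covered by $O(\log n)$ intervals of the form
$[\sigma,2\sigma)$.

Consider the calls that meet $v$ and have $s$ in one such interval. None is an ancestor of
another in the box-tree, because diameters at least halve from parent to child. Their boxes
are therefore disjoint. Each box has volume at least $(\sigma/\sqrt d)^d$, and by Lemma
\ref{lem-inv}(b) it lies in the ball of radius $4(K+1)\sigma$ about $l(v)$. So there are
$O(K^d)=O(1)$ of them.
\qed
\end{proof}

\section{Vector CIVD}
\label{sec-vec}

\subsection{Problem Description and Properties of the Influence Function}

Fix $t\ge1$ and let $g(x)=x/\norm{x}^{t+1}$, which we assume can be evaluated in constant
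time. The vector CIVD has the influence function $f(X)=\norm{\sum_{x\in X}g(x)}$. Clearly
$\rho(k)=k$. The next theorem is from \cite{CHLX}; we include a proof, whose estimate
(\ref{eq-vec}) we use again.

\begin{theorem}
The vector influence function has the three properties of Section \ref{sec-inf}.
\end{theorem}

\begin{proof}
Rotations preserve $f$, and scaling by $\lambda$ multiplies it by $\abs{\lambda}^{-t}$.
This is Property \ref{pro-sim}.

The positive $i$-th coordinates of the vectors $g(x)$, $x\in X$, sum to at most $f^*(X)$,
and so do the absolute values of the negative ones. Hence
$\sum_{x\in X}\norm{g(x)}\le2d\,f^*(X)$. The derivative of $g$ at $y$ has operator norm
$t\norm{y}^{-t-1}$. So $\norm{x'-x}\le\beta\norm{x}$ with $\beta\le1/2$ implies
$\norm{g(x')-g(x)}\le t2^{t+1}\beta\norm{g(x)}$. With $a=dt2^{t+2}$, every
$\beta$-perturbation $X'$ of $X$ therefore satisfies
\begin{equation}
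\label{eq-vec}
\abs{f(Y')-f(Y)}\le a\beta f^*(X)\qquad\text{for all $Y\subseteq X$.}
\end{equation}
Taking $Y=X$ maximal gives Property \ref{pro-loc}, with $\delta(\beta)=a\beta$ and
$\gamma=1/(2a)$.

For Property \ref{pro-dom}, take $\mathcal{P}(n)=n$. Each $p'\in P\setminus P'$ has
$\norm{g(p'-q)}<(\beta/n)\norm{g(p-q)}\le(\beta/n)F_{max}(q)$. Removing these points from a
maximum influence site loses less than $\beta F_{max}(q)$.
\qed
\end{proof}

\subsection{Assignment Algorithm}

Fix a set $\Theta$ of $O(1)$ unit vectors such that every unit vector has inner product at
least $1-\beta$ with some member of $\Theta$. For each $\theta\in\Theta$, a call to
Decompose inherits from its parent a number $A_\theta$ and a site $C_\theta$, which are
initially zero and empty. When Step 2 drops $v$, compute $y=g(l(v)-z)$. For each $\theta$
with $\langle\theta,y\rangle>0$, add $\abs{P_v}\langle\theta,y\rangle$ to $A_\theta$ and
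add $P_v$ to $C_\theta$. A type-2 cell receives the site $C_\theta$ with the largest
$A_\theta$, and a type-1 cell of $v$ receives $P_v$.

A site is stored as a linked list of nodes of $T$, with new nodes put in front. A call can
then share the lists of its parent without copying them, and any site can be reported in
time proportional to its size.

\begin{theorem}
\label{the-vec}
If also $(1+2a)\beta\le\epsilon$, this algorithm builds a $(1-\epsilon)$-approximate vector
CIVD in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The extra work is $O(1)$ per call and per dropped node, so Theorem \ref{the-time} gives the
time bound. Theorem \ref{the-aid} covers the type-1 cells.

Let $q$ lie in a type-2 cell. By Lemma \ref{lem-dom}, points leave the list only in Step 2.
Hence each $p\in P$ belongs to exactly one node $v$ that was dropped on the way to this
cell. Let $x_p=l(v)-z$, where $z$ is the center of the box at which $v$ was dropped. By
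(\ref{eq-move}) and Lemma \ref{lem-inv}(c) for that box,
$\norm{x_p-(p-q)}\le s\le\beta\norm{p-q}$. So by (\ref{eq-vec}), the function
$h(C)=\norm{\sum_{p\in C}g(x_p)}$ differs from $F(C,q)$ by at most $a\beta F_{max}(q)$, for
every $C\subseteq P$. By construction,
\[
A_\theta=\sum_{p\in C_\theta}\langle\theta,g(x_p)\rangle
=\max_{C\subseteq P}\sum_{p\in C}\langle\theta,g(x_p)\rangle .
\]
Let $C^*$ be a maximum influence site of $q$. Some direction of $\Theta$ has inner product
at least $(1-\beta)h(C^*)$ with $\sum_{p\in C^*}g(x_p)$. So the chosen direction $\theta$
satisfies $h(C_\theta)\ge A_\theta\ge(1-\beta)h(C^*)$, and
\[
F(C_\theta,q)\ge\bigl((1-\beta)(1-a\beta)-a\beta\bigr)F_{max}(q)
\ge(1-\epsilon)F_{max}(q).
\]
\qed
\end{proof}

\section{Density-based CIVD}
\label{sec-den}

\subsection{Problem Description and Properties of the Influence Function}

Here $F(C,q)$ is $\abs{C}$ divided by the volume of the smallest ball about $q$ that
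contains $C$. Omitting a constant factor, we take $f(X)=\abs{X}/\max_{x\in X}\norm{x}^d$
and $f(\emptyset)=0$. Again $\rho(k)=k$, and the next theorem is from \cite{CHLX}.

\begin{theorem}
The density influence function has the three properties of Section \ref{sec-inf}.
\end{theorem}

\begin{proof}
Rotations preserve $f$, and scaling by $\lambda$ multiplies it by $\abs{\lambda}^{-d}$. A
$\beta$-perturbation multiplies $f$ by a factor between $(1+\beta)^{-d}$ and
$(1-\beta)^{-d}$, so Property \ref{pro-loc} holds with $\delta(\beta)=(1-\beta)^{-d}-1$ and
a small $\gamma$. For Property \ref{pro-dom}, take $\mathcal{P}(n)=n$. A site containing a
point $p'\notin P'$ has influence at most $n/\norm{p'-q}^d<F(\{p\},q)$, so every maximum
influence site lies in $P'$.
\qed
\end{proof}

\subsection{Assignment Algorithm}

At the start of each call to Decompose, form $K$ candidate sites
\[
C_j=\bigcup\,\{P_v: v\in L,\ \norm{l(v)-z}\le js\},\qquad j=1,\dots,K,
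\]
each stored as a list of nodes. Give $C_j$ the {\em score} $\abs{C_j}/((j+1)s)^d$. Each
call hands down a pointer to the candidate of highest score among its own and those of its
ancestors. A type-2 cell receives this candidate, and a type-1 cell of $v$ receives $P_v$.

\begin{theorem}
\label{the-den}
If also $(1+3\beta)^{-d}\ge1-\epsilon$, this algorithm builds a $(1-\epsilon)$-approximate
density-based CIVD in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The extra work is $O(K\abs{L})$ per call, so Theorem \ref{the-time} gives the time bound.
Theorem \ref{the-aid} covers the type-1 cells.

Let $q$ lie in a type-2 cell, and consider the calls leading to that cell. By
(\ref{eq-move}), the score of each of their candidates is at most its influence on $q$. So
it suffices to find one candidate with score at least $(1-\epsilon)F_{max}(q)$. Let $C^*$
be a maximum influence site of $q$, and let $r$ be the distance from $q$ to the farthest
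point of $C^*$.

The first call has $r\le s$, since its box contains $P$ and $q$. The last has $r>(K-1)s$,
by Lemma \ref{lem-inv}(c). So there are two consecutive calls, with diameters $s$ and $s'$,
such that
\[
(K-1)s'<r\le(K-1)s.
\]
By Lemma \ref{lem-inv}(c), the list of the earlier call holds all of $C^*$ throughout that
call. If the later call were made by Shrink on a node $v$, then Lemma \ref{lem-dom} would
give $C^*\subseteq P_v$, and (\ref{eq-shrink}) would give $r\le2s'\le(K-1)s'$, a
contradiction. Hence $s'=s/2$ and $s<2r/(K-1)\le\beta r$.

In the earlier call, take $j=\lceil r/s\rceil+1\le K$. By (\ref{eq-move}), each listed node
whose cluster meets $C^*$ has $\norm{l(v)-z}\le r+s\le js$, so $C^*\subseteq C_j$. Also
$(j+1)s\le r+3s\le(1+3\beta)r$. Thus the score of $C_j$ is at least
$(1+3\beta)^{-d}\abs{C^*}/r^d\ge(1-\epsilon)F_{max}(q)$.
\qed
\end{proof}

\end{document}
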